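# Maximal (α,β)-leakage without shattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gilani, Kurri, Kosut and Sankar gave a computable formula for maximal (α,β)-leakage. Their lower bound uses the shattering method, which approximates a target distribution by tuning one integer block size for each input letter. We give a proof without shattering: reveal the secret with a suitable probability, and otherwise output uniform noise. The target distribution is then built in exactly, and the lower bound follows from the triangle inequality. The complete proof uses only this inequality and those of Hölder and Jensen. It also covers channels with zero entries, infinite leakage and α = ∞.

## 1. The theorem

Let $W(y|x)$ be a channel between finite sets $\mathcal X$ and $\mathcal Y$. Fix $1<\alpha\le\infty$ and $1\le\beta<\infty$, and put $\gamma=1-1/\alpha\in(0,1]$. For a prior $P_X$ and a finitely valued random variable $U$ such that $U-X-Y$ is a Markov chain, let

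$$
R=\frac{\displaystyle\max_{r(\cdot|\cdot)}\Big[\sum_y P_Y(y)\Big(\sum_u P_{U|Y}(u|y)\,r(u|y)^{\gamma}\Big)^{\beta}\Big]^{1/\beta}}
{\displaystyle\max_{r}\sum_u P_U(u)\,r(u)^{\gamma}}. \tag{1}
$$

Here $r$ and each $r(\cdot|y)$ range over probability distributions on the alphabet of $U$. Define

$$
\mathcal L_{\alpha,\beta}=\sup_{P_X}\ \sup_{U-X-Y}\ \frac1\gamma\log R .
$$

For $\alpha<\infty$ this is the *maximal (α,β)-leakage* [1, Definition 9]. For $\alpha=\infty$ it is the *maximal Rényi leakage* [1, Definition 8].

We use the usual conventions $0^0=1$, $0^{-s}=\infty$ for $s>0$, and $\infty\cdot0=0$. The letter $Q$ always denotes a probability distribution on $\mathcal X$.

**Theorem** ([1, Theorem 1]). *For $1<\alpha<\infty$ and $1\le\beta<\infty$,*

$$
\mathcal L_{\alpha,\beta}=\max_{x'}\,\sup_{Q}\ \frac{\alpha}{(\alpha-1)\beta}\,
\log\sum_y W(y|x')^{1-\beta}\Big(\sum_x Q(x)W(y|x)^\alpha\Big)^{\beta/\alpha}.
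$$

*Moreover,*

$$
\mathcal L_{\infty,\beta}=\lim_{\alpha\to\infty}\mathcal L_{\alpha,\beta}
=\max_{x'}\ \frac1\beta\log\sum_y W(y|x')^{1-\beta}\max_x W(y|x)^\beta .
$$

The supremum over $P_X$ may be taken over all priors or only over those of full support. The proof below covers both readings.

## 2. Previous work and what is new

Issa, Wagner and Kamath [3] proved the case $(\alpha,\beta)=(\infty,1)$ and introduced shattering. Liao, Kosut, Sankar and Calmon [4] proved the case $\beta=1$. The general theorem is due to Gilani, Kurri, Kosut and Sankar [2, 1]. All these proofs obtain the lower bound by splitting each letter $x$ into a block of values of $U$, so that $U$ determines $X$.

The proof in [1, Appendix A] is the simplest one of the general theorem that I know. Zarrabian and Sadeghi [8] later interpreted the measure as a capacity in a generalized gain-function framework. Section 5 explains why one cannot shorten the proof by simply taking $U=X$.

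**What is new** is the lower bound, Step 3 below. It encodes $Q$ exactly, in the probabilities with which the letters are revealed, instead of approximately, in integer block sizes. This removes the shattering calculation and the approximation argument that it requires. The same construction works at $\alpha=\infty$ and gives an explicit error bound.

Steps 1, 2 and 4 are the routine parts of [1], written compactly, with Hölder's inequality in place of Lagrange multipliers. I claim no novelty for them.

The idea of making unwanted probability negligible by spreading it over many symbols is also known. It is used to isolate one input letter in [6]. It is used, together with shattering, to isolate one value of the side information in [5] and [1, Appendix C]. For $\alpha=\infty$, see also the equivalence of gain functions and randomized functions in [7]. Our observation is that this idea, combined with a weighted partial disclosure of $X$, gives the whole lower bound.

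## 3. The proof

Write $\|\cdot\|$ for the $\ell_\alpha$ norm, and set

$$
M_Q(y)=\big\|\big(Q(x)^{1/\alpha}\,W(y|x)\big)_{x\in\mathcal X}\big\|,
\qquad
S_\alpha=\max_{x'}\sup_Q\sum_y W(y|x')^{1-\beta}M_Q(y)^\beta .
$$

For $\alpha=\infty$ we have $Q^{1/\alpha}\equiv1$, so $M_Q(y)=\max_xW(y|x)$. The theorem says that

$$
\sup_{P_X,U}R^\beta=S_\alpha\quad\text{for }1<\alpha\le\infty,
\qquad\text{and}\qquad
\lim_{\alpha\to\infty}S_\alpha=S_\infty .
$$

**Step 1: the optimal guess.** For distributions $p$ and $r$, Hölder's inequality gives $\sum_u p(u)r(u)^\gamma\le\|p\|$. Equality holds for $r\propto p^\alpha$, or for a point mass at a mode of $p$ if $\alpha=\infty$. Applying this to the denominator of (1), and to each $y$ in the numerator, gives

$$
R^\beta=\sum_y P_Y(y)^{1-\beta}\,G(y)^\beta,
\qquad
G(y)=\frac{\|P_{UY}(\cdot,y)\|}{\|P_U\|}. \tag{2}
$$

Terms with $P_Y(y)=0$ vanish, since then $G(y)=0$.

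**Step 2: the upper bound.** Fix $P_X$ and $U$. If $\alpha<\infty$, define the distributions $q(u)=P_U(u)^\alpha/\|P_U\|^\alpha$ and $Q(x)=\sum_uq(u)P_{X|U}(x|u)$. By the Markov property and Jensen's inequality,

$$
G(y)^\alpha=\sum_u q(u)\Big(\sum_xP_{X|U}(x|u)W(y|x)\Big)^{\alpha}
\le\sum_xQ(x)W(y|x)^\alpha .
$$

Thus $G\le M_Q$. If $\alpha=\infty$, this holds for any $Q$, because $P_{UY}(u,y)\le P_U(u)\max_xW(y|x)$.

Now $P_Y(y)=\sum_{x'}P_X(x')W(y|x')$, and $t\mapsto t^{1-\beta}$ is convex. So (2) gives

$$
R^\beta\le\sum_{x'}P_X(x')\sum_yW(y|x')^{1-\beta}M_Q(y)^\beta\le S_\alpha .
$$

**Step 3: the lower bound.** Fix any $Q$ and any prior with $c:=\min_xP_X(x)>0$. Generate $U$ from $X$ as follows, using fresh randomness.

> Given $X=x$, set $U=x$ with probability $c\,Q(x)^{1/\alpha}/P_X(x)\le1$. Otherwise let $U$ be uniform on $n$ dummy symbols outside $\mathcal X$.

For $x\in\mathcal X$ we have $P_U(x)=c\,Q(x)^{1/\alpha}$ and $P_{UY}(x,y)=c\,Q(x)^{1/\alpha}W(y|x)$. Each dummy symbol has probability at most $1/n$. Therefore

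$$
\|P_{UY}(\cdot,y)\|\ge c\,M_Q(y),
\qquad
\|P_U\|\le c+n^{-\gamma}.
$$

The first bound drops the dummy coordinates. The second is the triangle inequality, with $\|Q^{1/\alpha}\|=1$ and $n^{1/\alpha}/n=n^{-\gamma}$. By (2),

$$
R^\beta\ \ge\ \Big(\frac{c}{c+n^{-\gamma}}\Big)^{\beta}\sum_yP_Y(y)^{1-\beta}M_Q(y)^\beta. \tag{3}
$$

Let $n\to\infty$, and then let $P_X$ tend to the point mass at any chosen $x'$. Each term of the sum converges in $[0,\infty]$ to $W(y|x')^{1-\beta}M_Q(y)^\beta$. (A term with $M_Q(y)=0$ is zero throughout.) Since $Q$ and $x'$ were arbitrary, $\sup R^\beta\ge S_\alpha$.

**Step 4: the limit in α.** Every $Q$ satisfies $M_Q(y)\le\max_xW(y|x)$. The uniform $Q$ satisfies $M_Q(y)\ge|\mathcal X|^{-1/\alpha}\max_xW(y|x)$. Hence $|\mathcal X|^{-\beta/\alpha}S_\infty\le S_\alpha\le S_\infty$, and so $S_\alpha\to S_\infty$. ∎

## 4. Comparison with the shattering proof

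The proof in [1] splits each letter $x$ into $m_x$ equally likely symbols. It then computes the resulting ratio exactly, finding $G=M_{Q_m}$ with

$$
Q_m(x)=\frac{m_x^{1-\alpha}P_X(x)^\alpha}{\sum_{\bar x}m_{\bar x}^{1-\alpha}P_X(\bar x)^\alpha}.
$$

It states, without further argument, that every $Q$ can be reached in this way. For a fixed full-support prior, however, the $Q_m$ form a countable set of strictly positive distributions, so the statement holds only after taking closures. A complete version along these lines has to do four more things:

1. Perturb $Q$ to make it strictly positive.
2. Invert the formula for $Q_m$, obtaining $m_x=t\,(P_X(x)^\alpha/Q(x))^{1/(\alpha-1)}$ for a scale $t>0$.
3. Round these numbers to integers, and check that $Q_m\to Q$ as $t\to\infty$.
4. Use continuity in $Q$ to remove the rounding and the perturbation.

Step 3 needs none of these, and it never computes the ratio exactly. It has one integer parameter in place of $|\mathcal X|$, and that parameter does not depend on $Q$. A zero of $Q$ just means, for finite $\alpha$, that a letter is never revealed.

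There is also a gain at $\alpha=\infty$. The proof in [1] computes the limit of the finite-α formula and identifies it with maximal Rényi leakage. That identification exchanges a limit with a supremum over alphabets of unbounded size. Steps 1–3 apply directly at $\alpha=\infty$, so here the exchange is a consequence of the proof.

## 5. Consequences

Nothing in this section is needed for the theorem.

### A fixed prior, with an error bound

**Corollary 1.** *Fix a prior with $c=\min_xP_X(x)>0$. Then*

$$
\sup_{U-X-Y}\frac1\gamma\log R
=\frac1{\gamma\beta}\log\sup_Q\sum_yP_Y(y)^{1-\beta}M_Q(y)^\beta .
$$

*Restricting $U$ to at most $|\mathcal X|+n$ values lowers the left side by at most $\gamma^{-1}\log(1+n^{-\gamma}/c)$, for every channel and every $\beta$.*

*Proof.* The upper bound is (2) together with the inequality $G\le M_Q$ from Step 2. The lower bound and the error estimate follow from (3) by taking the supremum over $Q$. ∎

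For $\beta=1$ these are the formulas for maximal leakage [3] and maximal α-leakage [4]. So those results do not need shattering either.

### Side information

Let $Z$ have a fixed distribution with finite support, and let $W_z=P_{Y|X,Z=z}$. Let $N_z$ and $D_z$ be the $\beta$-th powers of the numerator and denominator of (1), computed given $Z=z$. The conditional leakage of [1] is

$$
\mathcal L_{\alpha,\beta}(X\to Y|Z)=\sup_{P_{X|Z}}\ \sup_{U-(X,Z)-Y}\ \frac1{\gamma\beta}\log\frac{\sum_zP_Z(z)N_z}{\sum_zP_Z(z)D_z}.
$$

**Corollary 2** ([1, Theorem 3]). *We have $\mathcal L_{\alpha,\beta}(X\to Y|Z)=\max_z\mathcal L_{\alpha,\beta}(W_z)$, where the leakage of each channel $W_z$ is given by the theorem.*

*Proof.* The ratio of sums is at most $\max_zN_z/D_z$, which gives the upper bound.

For the lower bound, fix $z^*$ and any prior and $U$ for the channel $W_{z^*}$. When $Z\ne z^*$, let $U$ be uniform on $n$ dummy symbols, independently of $(X,Y)$, as in [5, 1]. By Step 1, $N_z=D_z=n^{-\gamma\beta}$ for $z\neq z^*$. The ratio therefore tends to $N_{z^*}/D_{z^*}$ as $n\to\infty$. Now take the supremum over the choices made at $z^*$, and the maximum over $z^*$. ∎

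### A growing alphabet is unavoidable

If $U$ takes $k$ values, then $\|P_{U|Y=y}\|\le1$ and $\|P_U\|\ge k^{-\gamma}$. Step 1 then gives $\gamma^{-1}\log R\le\log k$ for every prior.

On the other hand, take $\beta>1$ and the binary symmetric channel with crossover probability $\varepsilon$. Choosing $x'=0$ and $Q$ the point mass at $1$, and keeping only the term $y=1$, gives

$$
S_\alpha\ge\varepsilon^{1-\beta}(1-\varepsilon)^\beta\longrightarrow\infty\qquad(\varepsilon\to0).
$$

So no proof of the theorem can take $U=X$, or bound the alphabet of $U$ in terms of $|\mathcal X|$, $|\mathcal Y|$, $\alpha$ and $\beta$ alone. At $\varepsilon=0$ the leakage is infinite and no finite $U$ attains it. Some counterpart of the limit $n\to\infty$ in Step 3 is therefore necessary.
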